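# Killing slopes of closed essential surfaces in hyperbolic 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a closed immersed essential surface in a hyperbolic 3-manifold $M$ with a torus boundary component $T$. A slope on $T$ kills $F$ if $F$ is compressible in the corresponding Dehn filling. We determine which sets occur as the set of all killing slopes of a surface. Every such set is a finite union of single slopes and arithmetic progressions. Conversely, for every $M$ there is a finite set $E$ such that each finite union of slopes and progressions containing $E$ is the set of killing slopes of some surface in $M$, and finite sets are realized by quasi-Fuchsian surfaces. In a suitable finite cover of $M$ the set $E$ can be taken empty.

## 1. Introduction

Throughout the paper $M$ is a compact orientable 3-manifold whose interior is hyperbolic of finite volume, and $T$ is a component of $\partial M$. We write $M(\gamma)$ for the Dehn filling along a slope $\gamma$ on $T$, and $\Delta$ for the geometric intersection number of slopes. A *surface* is a map $F:S\to M$, where $S$ is closed and connected and $\chi(S)<0$. It is *essential* if it is $\pi_1$-injective, and *compressible* otherwise. A slope $\alpha$ is a *coannular slope* of $F$ if some loop on $F$ is homotopic to a nonzero multiple of $\alpha$. The *killing set* of an essential surface is
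$$K(F)=\{\gamma \mid F \text{ is compressible in } M(\gamma)\}.$$

For embedded surfaces this set is very restricted. It has at most three elements if there is no coannular slope [Wu1], and it lies in $\{\gamma\mid\Delta(\gamma,\alpha)\le1\}$ if $\alpha$ is a coannular slope [CGLS, Theorem 2.4.3].

For immersed surfaces the known results are upper bounds, and examples showing that these bounds are not uniform. If there is no coannular slope then $K(F)$ is finite [Ba]. Wu [Wu3] bounded its size in terms of the genus, by estimating the depth of pleated surfaces in a cusp. In general $K(F)$ lies in finitely many lines $\Delta(\gamma,\alpha)=d$ [Wu2]. Leininger [Le] found surfaces in the figure eight knot exterior with two killing slopes arbitrarily far apart. Jaipong [Ja] found surfaces in the same manifold with arbitrarily many killing slopes, which answered a question of Wu.

Our aim is to describe the killing sets themselves. Denote by $[u]$ the slope of a nonzero class $u\in H_1(T;\mathbb Z)$. A *progression* is a set
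$$\{[v+kw]\mid k\in\mathbb Z\}\cup\{[w]\},$$
where $v,w\in H_1(T;\mathbb Z)$ are linearly independent. In a basis with $[w]=1/0$, it is an arithmetic progression of rational numbers together with $1/0$.

**Theorem 1.1.** *The killing set of an essential surface in $M$ is a finite union of single slopes and progressions.*

Thus the killing slopes on each line form a periodic set with finitely many slopes added. None is ever removed, even where the filling is not hyperbolic. The proof is given in Section 3. Our second theorem shows that, apart from finitely many slopes, there is no other restriction.

**Theorem 1.2.** *There is a finite set $E$ of slopes on $T$ with the following property. If $\mathcal K$ is any finite union of slopes and progressions, then $M$ contains an immersed orientable essential surface $F$ with*
$$\mathcal K\subset K(F)\subset\mathcal K\cup E .$$
*In particular $K(F)=\mathcal K$ whenever $\mathcal K\supset E$. If $\mathcal K$ is finite then $F$ can be chosen quasi-Fuchsian.*

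The phenomena found by Leininger and Jaipong therefore occur in every $M$, at any slopes we choose. The main difficulty is to make the surface survive all the other fillings. For example, outside $E$ a quasi-Fuchsian surface can be killed by one extremely long slope and by no other. Such a surface goes deep into the cusp, so its survival for shorter slopes cannot follow from a depth estimate.

The set $E$ depends on $M$, and we have no explicit bound for it. Section 7 proves the following about it.

**Theorem 1.3.** *(1) There is a finite cover of $M$, with a boundary torus over $T$, for which Theorem 1.2 holds with $E=\emptyset$.*

*(2) There exist $M$ and $\gamma$ such that $M(\gamma)$ is hyperbolic and $\gamma$ kills every essential surface in $M$.*

By Theorems 1.1 and 1.3(1), a set of slopes on a torus is the killing set of some surface in some hyperbolic manifold if and only if it is a finite union of slopes and progressions. A related realization problem, for the fillings that kill a single element of a knot group, has been studied by Ito, Motegi and Teragaito; see [IMT].

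To prove Theorem 1.1 we start from one slope that the surface survives, and repeatedly enlarge the surface group at its cusps. The convex cores of all the resulting groups have the same boundary area, so the depth estimate of [Wu3] applies to them uniformly. To prove Theorem 1.2 we draw a graph in the sphere at infinity which crosses only prescribed translates of itself. We follow it by a chain of small limit curves of the quasi-Fuchsian surfaces of Cooper and Futer [CF], and combine their groups. The required surface is a boundary component of the combined manifold, as in the constructions of Masters–Zhang [MZ] and Baker–Cooper [BC].

## 2. Limit sets and Dehn filling

Let $\Gamma=\pi_1M\subset PSL(2,\mathbb C)$, and let $P=\pi_1T$ fix $\infty$ in the upper half space model. We regard $P$ as a lattice in $\mathbb C$, and represent slopes by primitive vectors. Put $\mathcal P=\Gamma\infty$.

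For $p=g\infty$ and $u\in P$ put $u_p=gug^{-1}$. Let $\pi_p$ be $g^{-1}$ followed by vertical projection to $\mathbb C$. It is well defined up to translation, and $\pi_p(u_px)=\pi_p(x)+u$. Put $d_p(x,y)=|\pi_p(x)-\pi_p(y)|$, and write $\operatorname{diam}_p$ for the corresponding diameter.

The kernel $N_\gamma$ of $\Gamma\to\pi_1M(\gamma)$ is generated by the $\gamma_p$. For $G\subset\Gamma$ put $K(G)=\{\gamma\mid G\cap N_\gamma\ne1\}$. Since $\Gamma$ is torsion free, this set does not change on passing to a subgroup of finite index. The *rank* of $p$ for $G$ is the rank of the stabilizer $G_p$.

We write $\Lambda(G)$ and $\Omega(G)$ for the limit set and the domain of discontinuity. The following facts about subgroups of torsion free lattices in $PSL(2,\mathbb C)$ are standard.

**(A)** A finitely generated subgroup is geometrically finite or is a virtual fiber group [Ag, CG, Ca]. A virtual fiber group has limit set $S^2$, meets every nonelementary subgroup nontrivially, and is free if the lattice has cusps.

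**(B)** If $G,G'$ are geometrically finite, so is $G\cap G'$. Every point of $\Lambda(G)\cap\Lambda(G')$ lies in $\Lambda(G\cap G')$ or is fixed by parabolic elements of both groups [SS].

**(C)** Let $G$ be geometrically finite and nonelementary. Then $\mathbb H^3/G$ is the interior of a compact manifold $Y(G)$, whose boundary tori correspond to the rank two cusps. Removing from the other boundary components one curve for each rank one cusp gives $\Omega(G)/G$. The boundary of the convex core is a pleated surface homeomorphic to $\Omega(G)/G$. If $\partial Y(G)$ is incompressible then $\Lambda(G)$ is connected. The stabilizer of a component $U$ of $\Omega(G)$ has limit set $\partial U$. See [Th, Ma].

**(D)** Let $G\subset\Gamma$ be geometrically finite. A point $p\in\mathcal P$ lies in $\Lambda(G)$ exactly when it has positive rank, and $\operatorname{diam}_p\Lambda(G)$ is bounded over the points of rank zero. There are finitely many orbits of rank one points. At each of them $\pi_p(\Lambda(G)-p)$ lies in a strip parallel to $G_p$.

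Our test for compressibility is the following.

**Lemma 2.1.** *Let $H\subset\Gamma$ be geometrically finite. If $\Lambda(H)$ contains distinct points $x$ and $nx$ with $n\in N_\gamma$, then $\gamma\in K(H)$.*

*Proof.* Apply (B) to $H$ and $n^{-1}Hn$ at $x$. Suppose $x$ is fixed by parabolics $h$ and $n^{-1}h'n$, where $h,h'\in H$. These commute, so $[h,h']\in N_\gamma$. This commutator is nontrivial because $h$ and $h'$ have different fixed points.

Otherwise $x\in\Lambda(J)$, where $J=H\cap n^{-1}Hn$. For $h\in J$ we have $nhn^{-1}h^{-1}\in H\cap N_\gamma$. If this group were trivial, $n$ would centralize $J$ and hence fix $x$. ∎

Suppose $\gamma$ has length $7$ on an embedded horotorus. The $2\pi$ theorem of Gromov and Thurston [BH] replaces the cusp by a rotationally symmetric solid torus, whose local geometry depends only on this length. The result is a complete metric on the interior of $M(\gamma)$, with curvature bounded above by a universal negative constant. By geometrization $M(\gamma)$ is also hyperbolic. Triangle comparison gives a universal $\ell>0$ with the following property.

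$(*)$ In the universal cover of this metric, a nonconstant broken geodesic has distinct endpoints if its exterior angles are at most $\pi/4$ and all its segments, except possibly the first and last, have length at least $\ell$.

Choose a $\Gamma$-invariant family of horoballs $B_q$, one at each parabolic point of $\Gamma$, at mutual distance at least $\ell$. Normalize so that $\partial B_\infty$ has height $1$. When $|\gamma|>7$, the filling is performed on the smaller horoballs $B_p'\subset B_p$, $p\in\mathcal P$, which have height $|\gamma|/7$.

Our test for survival is a Greendlinger-type lemma in the manner of [AGM, Section 4] and [GM]. We need its constant to be independent of the set $W$, so we give the proof.

**Lemma 2.2.** *There is a universal constant $c$ such that the following holds when $|\gamma|>c$. Let $W\subset\mathbb H^3$ and $\mathcal Q\subset\mathcal P$. Assume that*

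1. *$\gamma_pW=W$ for $p\in\mathcal Q$;*
2. *for $p\in\mathcal P-\mathcal Q$, no difference of two points of $\pi_p(W)$ is within $c$ of a nonzero multiple of $\gamma$.*

*Let $x\in W$ lie outside the horoballs. If $n\in N_\gamma$ and $nx\in W$, then $n\in\langle\gamma_p\mid p\in\mathcal Q\rangle$.*

*Proof.* Fix $0<\theta\le\pi/8$ with $\ln(1/\sin\theta)\ge\ell$. Suppose $n\ne1$, and let $\sigma$ be the geodesic from $x$ to $nx$. Whenever $\sigma$ meets $B'_p$, let $a_p$ and $b_p$ be the points where it enters and leaves $B_p$. In the universal cover of $M(\gamma)$ the image of $\partial B_p$ bounds a convex tube. Join the images of $a_p$ and $b_p$ by a geodesic $\tau_p$ in this tube. The $\tau_p$ and the image of the rest of $\sigma$ form a closed broken geodesic.

If $c$ is large, $\sigma$ makes angles less than $\theta$ with the normals at $a_p$ and $b_p$. If $\tau_p$ does so too, its length is at least $\ell$ and its two corners have exterior angle at most $\pi/4$. So by $(*)$ some $\tau_p$ is a point, or makes an angle of at least $\theta$ with the normal at one end. It then stays in the hyperbolic part of the tube, and lifts to an arc with horizontal displacement at most $2\cot\theta$. Hence
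$$|\pi_p(b_p)-\pi_p(a_p)-k\gamma|\le2\cot\theta$$
for some integer $k$.

Since $\sigma$ reaches $B_p'$, we have $d(a_p,b_p)\ge2\ln(|\gamma|/7)$. For large $c$ it follows that $k\neq0$ and $d(x,\gamma_p^{-k}nx)<d(x,nx)-1$. Also $d_p(x,a_p)\le1$ and $d_p(nx,b_p)\le1$. If $c>2+2\cot\theta$, condition (2) forces $p\in\mathcal Q$. Then $\gamma_p^{-k}nx\in W$, and we finish by induction on the distance. ∎

Taking $W$ to be the convex hull of $\Lambda(G)$ and $\mathcal Q=\emptyset$, and using (D), we recover a result of [Wu2] and [GM].

**Corollary 2.3.** *Let $G\subset\Gamma$ be nonelementary and geometrically finite, with no rank two points. Let $\alpha_1,\dots,\alpha_r$ be the slopes of its rank one points in $\mathcal P$. Then there is a number $d$ such that all but finitely many $\gamma\in K(G)$ satisfy $\Delta(\gamma,\alpha_i)\le d$ for some $i$.*

## 3. Proof of Theorem 1.1

We may assume that $S$ is orientable, of genus $g$. Put $H=F_*\pi_1S$. It is geometrically finite by (A). The first lemma adapts the area argument of [Wu3] to boundaries of convex cores.

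**Lemma 3.1.** *Let $G\subset\Gamma$ be nonelementary and geometrically finite, with $\partial Y(G)$ incompressible and $a=2\pi|\chi(\partial Y(G))|>0$. Let $p\in\mathcal P$, and conjugate so that $p=\infty$.*

1. *If $p$ has rank zero then $\operatorname{diam}_p\Lambda(G)\le a+6$.*
2. *If $G_p=\langle w\rangle\neq1$ then $|w|\le a$.*
3. *In case (2), let $y$ be a point at height $|w|$ over an edge of the smallest strip containing $\Lambda(G)-p$. Let $U$ be the component of $\Omega(G)$ containing the half plane beyond this edge. Then some $h\in G$ satisfies $hU=U$, $hp\ne p$ and $d(y,hy)\le2a+2\ln a$.*

*Proof.* Let $C$ be the convex hull of $\Lambda(G)$. The surface $(\partial C\cap B_p)/G_p$ embeds in the boundary of the convex core, so its area is at most $a$. Horizontal projection to a vertical plane does not increase area.

(1) Take a geodesic in $C$ whose endpoints realize the diameter $\delta$, and assume $\delta>2$. In its vertical plane, consider the region below the geodesic and above height $1$. Since $\Lambda(G)$ is connected and $C$ is convex, each horizontal line perpendicular to this region meets $C$, and hence $\partial C$. The region has area greater than $\delta-6$ by [Wu3, Lemma 2.2].

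(2) Since $\Lambda(G)$ is connected, it meets every line in $\mathbb C$ perpendicular to $w$. The vertical geodesics over limit points lie in $C$. So $\partial C\cap B_p$ projects onto the part above height $1$ of a vertical plane parallel to $w$. Modulo $w$, this part has area $|w|$.

(3) In the vertical plane over the edge, the points above height $|w|$ form a horodisk in the component of $\partial C$ facing $U$. Its quotient is a cusp with boundary length $1$. Expand this cusp until it first touches itself. Its boundary length equals its area, so it is now at most $a$, and the boundary has moved at most $\ln a$. The loop from $y$ through the point of tangency gives $h$. ∎

Let $Y$ be the exterior of a link in $S\times I$. Call a map $S\to Y$ a *level surface* if it is a homotopy equivalence into $S\times I$.

**Lemma 3.2.** *Let $Y'$ be obtained by Dehn filling all the tori of $Y$. If one level surface induces a surjection onto $H_1(Y';\mathbb Q)$, then every level surface is $\pi_1$-injective in $Y'$.*

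*Proof.* Use rational coefficients. A level surface has intersection number $\pm1$ with an arc from $S\times0$ to $S\times1$, so it is nonzero in $H_2(Y')$. As $\chi(Y')=2-2g$ and $b_1\le2g$, we get $b_1=2g$ and $b_2=1$. The given surface is therefore a homology equivalence, and the cup product on $H^1(Y')$ is nondegenerate. It follows that every level surface induces isomorphisms on $H_1$ and $H_2$.

By Stallings' theorem [St], a homomorphism which is bijective on rational $H_1$ and surjective on rational $H_2$ has kernel contained in every term of the rational lower central series. The intersection of these terms is trivial for $\pi_1S$. ∎

Now fix a slope $\gamma\notin K(H)$. An *extension* of $H$ is a group obtained from $H$ in finitely many steps. Each step adjoins the elements $\gamma_p$ for finitely many rank one points $p\in\mathcal P$ of the group obtained so far. We say that these points are *used*.

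**Lemma 3.3.** *Every extension $G$ is geometrically finite, and $Y(G)$ is the exterior of a link in $S\times I$ in which $F$ is a level surface. The tori correspond to the $G$-orbits of used points $p$, and the $\gamma_p$ are meridians. They normally generate $G\cap N_\gamma$ in $G$.*

*Proof.* Since $G$ is not free, it is geometrically finite by (A). We induct on the number of steps. When a point $p$ is used, the generator $w$ of its stabilizer is represented on $S\times\partial I$. So $w\notin N_\gamma$, and $p$ has rank two from then on.

Fill the tori of $Y(G)$ at the used points along the $\gamma_p$. The fundamental group of the result is generated by the image of $H$. Moreover $H$ injects into it, because $H$ injects into $\Gamma/N_\gamma$. A compact orientable 3-manifold with this group and no boundary spheres is $S\times I$, by [He, Theorem 10.6] and the Poincaré conjecture. All the assertions follow. ∎

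In particular Lemma 3.1 applies to every extension with the same constant $a=8\pi(g-1)$. Also, if $G\subset G'$ are extensions, the two genus $g$ boundary components of $Y(G)$ map to level surfaces in $Y(G')$.

**Proposition 3.4.** *Let $\gamma\notin K(H)$, and let $\alpha$ be a slope with $d=\Delta(\gamma,\alpha)>0$. Put $m=d\cdot\lfloor a/|\alpha|\rfloor!$. Then only finitely many of the slopes $\gamma'\in\gamma+m\mathbb Z\alpha$ lie in $K(H)$.*

*Proof.* The vectors $\gamma'$ are primitive because $d$ divides $m$. Put $G_0=H$. Obtain $G_{k+1}$ from $G_k$ by using one point from each orbit of rank one points of slope $\alpha$. New such points can appear at each stage, so the sequence need not stop. Put $G=\bigcup G_k$.

Suppose $p$ is used, and let $w$ generate its stabilizer at that stage. By Lemma 3.1(2), $m\alpha$ is a multiple of $w$. Thus $\gamma'_p$ differs from $\gamma_p$ by a power of $w$. Let $N'_k$ be the normal closure in $G_k$ of the elements $\gamma'_p$ at the used points. Induction on the stage shows that $G_k/N'_k$ is generated by the image of $H$. This is the fundamental group of a filling of $Y(G_k)$, so Lemma 3.2 gives
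$$H\cap N'_k=1\quad\text{for all } k.\tag{3.1}$$

*Claim.* If $p\in\mathcal P$ has rank one for $G$, the sets $\pi_p(\Lambda(G_k)-p)$ all lie in one strip.

Assume $p=\infty$ and $G_p=\langle w\rangle$, and consider only those $k$ with $w\in G_k$. We have $[w]\ne\alpha$ by construction, and $[w]\ne\gamma$ by Lemma 3.3. Suppose that one edge of the smallest strip for $G_k$ goes to infinity. Choose $y_k$ and $h_k$ at this edge as in Lemma 3.1(3), and choose $u_k\in\langle w,\gamma\rangle$ so that the points $u_k^{-1}y_k$ are bounded.

The elements $u_k^{-1}h_ku_k$ lie in a finite subset of $\Gamma$. The $\gamma$-coefficient of $u_k$ is unbounded. Hence there are $k<l$ and $j\ne0$ such that
$$h'=\gamma_p^{\,j}h_k\gamma_p^{-j}\in G_l .$$

Consider the extension $G'=\langle G_l,\gamma_p\rangle$, and let $T_p$ be the torus of $Y(G')$ at $p$. One boundary component of $Y(G_k)$ carries both $w$ and $h_k$. It gives a level surface $F'$ in $Y(G')$. For a slope $s\ne[w]$, let $Y_s$ be obtained from $Y(G')$ by filling $T_p$ in the direction $s$ and the other tori along their meridians. In $H_1(Y_s;\mathbb Q)$ the meridian of $T_p$ is a multiple of $w$, so $F'$ is surjective on this group. By Lemma 3.2, all level surfaces are $\pi_1$-injective in $Y_s$.

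First take $s=\alpha$. Suppose $T_p$ were also the torus of a point used in forming $G_l$. Then a boundary component of some $Y(G_i)$, $i<l$, would carry a nontrivial element homotopic into $T_p$ with slope $\alpha$. This level surface would be compressible in $Y_\alpha$. So $T_p$ is not such a torus, and therefore $G_l\cap N_\gamma$ dies in every $Y_s$.

Now take $s=[\gamma+w]$. In $\pi_1Y_s$ we have $\gamma_p=w^{-1}$. We also have $h'=h_k$ there, because $h'h_k^{-1}\in G_l\cap N_\gamma$. Thus $[w^j,h_k]$ dies in $Y_s$. This element of $\pi_1F'$ is nontrivial because $h_kp\ne p$. The contradiction proves the claim.

Let $W$ be the union of the convex hulls of the $\Lambda(G_k)$. It is $G$-invariant. Let $\mathcal Q$ be the set of rank two points of $G$. By Lemma 3.3 each $p\in\mathcal Q$ is $G$-equivalent to a used point, so $\gamma'_p\in\bigcup N'_k$.

At a rank zero point, $\operatorname{diam}_pW\le a+6$. Each $G_k$ has at most $6g-6$ orbits of rank one points, so the same holds for $G$. At these points $\pi_p(W)$ lies in a strip which is not parallel to $\alpha$. Hence Lemma 2.2 applies to all but finitely many $\gamma'$. It gives $H\cap N_{\gamma'}\subset\bigcup N'_k$, and (3.1) completes the proof. ∎

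*Proof of Theorem 1.1.* Every coannular slope lies in $K(F)$. By Corollary 2.3, all but finitely many of the other killing slopes lie on finitely many lines $\Delta(\gamma,\alpha)=d>0$ with $\alpha$ coannular. Each line is a finite union of classes $\gamma+m\mathbb Z\alpha$, with $m$ as in Proposition 3.4. By that proposition, a class either lies in $K(F)$ or meets it in a finite set. In the first case the class and $\alpha$ together form a progression in $K(F)$. ∎

## 4. Combining quasi-Fuchsian groups

In this section all groups lie in an arbitrary torsion free lattice in $PSL(2,\mathbb C)$. The first lemma is a form of Klein–Maskit combination [Ma]; compare [Gi].

**Lemma 4.1.** *Let $A$ be finitely generated, and let $H_1,\dots,H_r$ be convex cocompact. Let $J_i\subset A\cap H_i$ be convex cocompact, possibly trivial, and of infinite index in $H_i$. Put $L_i=\Lambda(H_i)-\Lambda(J_i)$. Assume that $L_i\subset\Omega(A)$, and that $aL_i\cap L_j\ne\emptyset$ with $a\in A$ implies $i=j$ and $a\in J_i$. Let $\Xi\subset\Omega(A)$ be a nonempty compact set missing every $AL_i$.*

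*Then there are finite subsets of the $H_i-J_i$ such that, for all groups $J_i\subset H_i'\subset H_i$ avoiding them, $Z=\langle A,H'_1,\dots,H'_r\rangle$ has the following properties.*

1. *It is the amalgam of $A$ with the $H_i'$ along the $J_i$.*
2. *$\Xi\subset\Omega(Z)$.*
3. *Every maximal parabolic subgroup of $Z$ is conjugate in $Z$ into $A$.*

*Proof.* The quotient $L_i/J_i$ is compact. By proper discontinuity there are arbitrarily thin $J_i$-invariant open neighborhoods $V_i\subset\Omega(A)$ of the $L_i$ with the same disjointness property. We may assume that the $AV_i$ miss a compact neighborhood $\Xi'\subset\Omega(A)$ of $\Xi$.

The set $O_i=S^2-V_i$ is the union of $\Lambda(J_i)$ and a $J_i$-cocompact subset of $\Omega(H_i)$. So the elements $h\in H_i$ with $hO_i\cap O_i\ne\emptyset$ lie in finitely many double cosets of $J_i$. For the part $\Lambda(J_i)$ this follows from cocompactness of $J_i$ on its convex hull. Exclude one element of each such double coset other than $J_i$. Then
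$$hO_i\subset V_i\quad\text{for } h\in H'_i-J_i.\tag{4.1}$$

Consider a word $a_0h_1a_1\cdots h_na_n$ with $n\geq1$, where $h_k\in H'_{i_k}-J_{i_k}$, and where $a_k\notin J_{i_k}$ whenever $i_k=i_{k+1}$. By (4.1) it maps $\Xi'$ into $a_0V_{i_1}$, which misses $\Xi'$. This proves (1) and (2).

A cyclically reduced word $h_1a_1\cdots h_na_n$ maps the closure of $V_{i_1}$ into $V_{i_1}$, so it is loxodromic. Thus every parabolic element is conjugate into $A$. It fixes no edge of the Bass–Serre tree, so its centralizer lies in the same conjugate of $A$. ∎

A *pattern* consists of a finitely generated group $A$, a nonempty free $A$-set $\mathcal X$ with finitely many orbits, and closed quasi-Fuchsian surface groups $H_z$, $z\in\mathcal X$, with $H_{az}=aH_za^{-1}$. We require that the limit curves $C_z=\Lambda(H_z)$ are distinct and that no three have a common point.

In a pattern $A\cap H_z=1$. By (A) and (B), the $C_z$ therefore form a locally finite family in $\Omega(A)$. An *edge* is a pair $e=\{z,z'\}$ of distinct indices whose curves meet. The group $H_e=H_z\cap H_{z'}$ is a nontrivial convex cocompact free group with limit set $C_z\cap C_{z'}$. The group $A$ acts freely on the edges, with finitely many orbits.

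A *choice* consists of finite index subgroups $H'_e\subset H_e$, followed by finite index subgroups $H'_z\subset H_z$ containing $J_z=\langle H'_e\mid z\in e\rangle$. Both families must be $A$-equivariant. Put
$$Z=\langle A,H'_z\mid z\in\mathcal X\rangle .$$
Define an abstract group $\tilde Z$ by taking the free product of the $H'_z$, identifying the two copies of each $H'_e$, and forming the semidirect product with $A$. It maps onto $Z$.

We say that a statement holds for *deep choices* if it holds whenever the $H'_e$ avoid certain finite sets of nontrivial elements, and the $H'_z$ then avoid certain finite subsets of $H_z-J_z$. These conditions are imposed on orbit representatives, and the second may depend on the $H'_e$. Finitely generated subgroups of surface groups are separable [Sc]. Hence finitely many such requirements can be met at once, and we can also arrange that $Z$ lies in the group given by any earlier choice.

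**Proposition 4.2.** *Given a pattern, let $\Xi\subset\Omega(A)$ be a compact set missing all the $C_z$. For deep choices, $\tilde Z\to Z$ is an isomorphism, $Z$ is geometrically finite, $\Xi\subset\Omega(Z)$, and every maximal parabolic subgroup of $Z$ is conjugate in $Z$ into $A$.*

*Proof.* We may assume $\Xi\ne\emptyset$. Apply Lemma 4.1 to $A$ and representatives of the $H_e$, with trivial amalgamated subgroups. Take $V_e$ so thin that it meets no $C_z$ with $z\notin e$. Then $A_1=\langle A,H'_e\rangle$ is the semidirect product of $A$ with the free product $J$ of all the $H'_e$. In particular $J_z$ is free, so it has infinite index in $H_z$.

Given $k\in J$ and $z,z'\in\mathcal X$, write $k=jk'j'$ with $j\in J_z$ and $j'\in J_{z'}$. Do this so that the reduced word $k'$ is empty, or begins with a letter whose edge does not contain $z$ and ends with a letter whose edge does not contain $z'$. In the second case (4.1) puts $k'C_{z'}$ in a set $V_e$ which misses $C_z$. Therefore, if $kC_{z'}$ meets $C_z$, then $k=jj'$ and
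$$kC_{z'}\cap C_z=j(C_{z'}\cap C_z).$$
This set lies in $\Lambda(J_z)$ unless $z=z'$.

It follows that for orbit representatives $z,z'$ and $k\in A_1$, we have $kC_{z'}\cap C_z\subset\Lambda(J_z)$ unless $z=z'$ and $k\in J_z$. In particular $A_1\cap H_z=J_z$. By (A) and (B), $C_z-\Lambda(J_z)\subset\Omega(A_1)$. The same use of (4.1) shows that each $A_1$-translate of a curve is a curve of the pattern or lies in some $V_e$. So it misses $\Xi$.

We can now apply Lemma 4.1 to $A_1$ and representatives of the pairs $(H_z,J_z)$. The resulting amalgam maps onto $\tilde Z$ and isomorphically to $Z$, so $\tilde Z\cong Z$. Geometric finiteness follows from (A). The other assertions follow from the two applications of the lemma. ∎

## 5. Chains of limit curves

Choose disjoint closed round disks $D_\pm$ in the interior of a fundamental parallelogram of $P$, and $t\in\Gamma$ with $t(S^2-\operatorname{Int}D_-)=D_+$. For suitable disks, a high power of any loxodromic with both fixed points in the open parallelogram will do. From now on
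$$G=\langle P,t\rangle,\qquad\Omega=\Omega(G),\qquad\Sigma=\Omega/G .$$

By Klein–Maskit combination $G=P*\langle t\rangle$ is geometrically finite, its parabolics are conjugate into $P$, and $\Sigma$ is a closed surface of genus two. Call the disks $D_\pm+u$, $u\in P$, the *holes*, and let $\Pi$ be $\mathbb C$ with their interiors removed. The *tiles* $g\Pi$, $g\in G/P$, cover $\Omega$ and meet along circles in the pattern of a tree. Give $\Omega$ and $\Sigma$ their hyperbolic metrics.

For a parabolic point $q\ne\infty$ of $\Gamma$, let $\beta(q)\le1$ be the Euclidean diameter of $B_q$. We first find a subset of $\Omega$ which keeps away from all these points and still has room for any graph. The removal of obstacles one scale at a time is similar to [MS].

**Lemma 5.1.** *There is a closed $G$-invariant set $\mathcal B\subset\Omega$ with the following properties.*

1. *For each compact $\Phi\subset\Omega$ there is $\epsilon>0$ such that $|z-q|\ge\epsilon\beta(q)$ for all $z\in\mathcal B\cap\Phi$ and all parabolic points $q\ne\infty$.*
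2. *Every finite graph in $\Sigma$ is carried into $\mathcal B/G$ by a homeomorphism which moves points less than the injectivity radius of $\Sigma$.*

*Proof.* Let $\mu(z)|dz|$ be the metric of $\Omega$. For $q\in\Omega$ the number $s(q)=\mu(q)\beta(q)$ is $G$-invariant and bounded. Disjointness of the horoballs gives $|q-q'|^2\ge\beta(q)\beta(q')$. So there is $c_1>0$ such that distinct image points in $\Sigma$ satisfy
$$d(q,q')\ge c_1\sqrt{s(q)s(q')}.$$
Remove from $\Sigma$ the open disks of radius $\lambda s(q)$ about these points, where $\lambda>0$ is small. Let $\mathcal B$ be the preimage of what remains. Then (1) holds.

Put $\rho_n=100^{-n}\lambda\sup s$. A disk is of *stage* $n$ if its radius lies in $(\rho_{n+1},\rho_n]$. For small $\lambda$, the centers of the disks of stage $n$ are at least $20\rho_n$ apart.

Assemble the closed disks into pieces, one stage at a time. If a disk of stage $n$ is within $\rho_n$ of an existing piece, join it to that piece by a shortest segment. Otherwise let it start a new piece. At stage $n$ each old piece grows by at most $3\rho_n$. By induction, distinct pieces are at least $\rho_n$ apart after stage $n$, and their total later growth is less than $\rho_n/30$.

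The closures of the final pieces are therefore disjoint small continua, with diameters tending to zero. Fill in the small complementary regions of each, and keep the maximal filled sets. We obtain a null sequence of disjoint cellular sets which contain all the removed disks.

Let $\pi:\Sigma\to\Sigma'$ collapse each of these sets to a point. By Moore's theorem [Da, Theorem 25.1], $\pi$ is a uniform limit of homeomorphisms. Extend the given graph to the 1-skeleton of a triangulation. Choose a homeomorphism $\psi$ close to $\pi$, and subdivide until the images of the triangles are small. By the Baire category theorem we may perturb $\psi$ so that the image of the 1-skeleton misses the countably many collapsed points.

Then $\pi^{-1}\psi$ embeds the 1-skeleton in $\mathcal B/G$. For each triangle $\tau$ the set $\pi^{-1}\psi(\tau)$ is a disk, so this embedding extends to a homeomorphism of $\Sigma$. The distance it moves points exceeds the largest diameter of a collapsed set by as little as we wish. This proves (2) when $\lambda$ is small. ∎

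We now use the theorem of Cooper and Futer [CF, Theorem 1.1]; see also [KW]. It implies that every open round annulus in $S^2$ contains the limit curve of a closed quasi-Fuchsian surface subgroup of $\Gamma$ which separates its two boundary circles.

**Lemma 5.2.** *There is a constant $D$ such that for all sufficiently small $\delta>0$ the following holds. There are a $G$-invariant locally finite set $\mathcal N\subset\mathcal B$ and closed quasi-Fuchsian surface groups $H_z\subset\Gamma$, $z\in\mathcal N$, with $H_{gz}=gH_zg^{-1}$ for $g\in G$, such that:*

1. *The limit curves $C_z$ are distinct and have no triple points, and $C_z$ lies in $\Omega$ within $2\delta$ of $z$.*
2. *If $X\subset\mathcal B$ is connected, the union of the $C_z$ with $d(z,X)<\delta/2$ is connected and passes within $2\delta$ of every point of $X$.*
3. *$\operatorname{diam}_pC_z\le D$ for all $p\in\mathcal P$, and $\operatorname{diam}_p\bigcup_zC_z\le D$ for $p\in\mathcal P-G\infty$.*

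*Proof.* Let $\mathcal N$ be the preimage of a maximal $\delta/2$-separated subset of $\mathcal B/G$. Around the points of this finite subset choose, one at a time, annuli
$$r_z\le d(z,\cdot)\le r_z+\eta\delta,\qquad \delta\le r_z\le(1.1-\eta)\delta,$$
no three of which meet. This is possible for a small absolute constant $\eta$. Indeed, each point has boundedly many neighbors within $3\delta$, and two annuli meet in at most two sets of diameter $O(\sqrt\eta\,\delta)$. So the forbidden radii have measure $O(\sqrt\eta\,\delta)$.

Take orbit representatives $z$ in a fixed compact set $\Phi\subset\Omega$. For small $\delta$ the annulus at $z$ contains a Euclidean annulus $r<|\zeta-z|<(1+\eta/2)r$ with $r<1$. This annulus is determined, equivariantly under isometries, by the downward unit vector at $x=(z,r)\in\mathbb H^3$. By Lemma 5.1(1), the vertical geodesic over $z$ has bounded depth in all horoballs other than $B_\infty$. So $x$ projects into a fixed compact part of $\mathbb H^3/\Gamma$.

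A curve which separates the annulus of one unit vector also separates those of nearby vectors. By compactness, we can choose separating curves $C_z$, with their groups, from finitely many $\Gamma$-orbits independent of $\delta$. Moreover $x$ is at bounded distance from the convex hull of $C_z$. Extend the choice $G$-equivariantly. This gives (1).

If $\delta/2\le d(z,z')<\delta$, the geodesic through $z$ and $z'$ meets $C_z$ both inside and outside $C_{z'}$. So the two curves meet. The open $\delta/2$-balls about $\mathcal N$ cover $\mathcal B$, and (2) follows.

The first bound in (3) follows from (D). For $p\ne\infty$ we have $d_p(x,\infty)\le d_p(z,\infty)=\beta(p)/|z-p|$, which is bounded. For $y\in C_z$ the number $d_p(y,x)$ is also bounded, since $x$ is near the convex hull of $C_z$, which has bounded depth in the horoballs. Thus $d_p(y,\infty)\le D_1$ for a uniform $D_1$. If $g\in G$ and $p\notin G\infty$, then
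$$d_p(gy,\infty)\le d_{g^{-1}p}(y,\infty)+d_p(g\infty,\infty)\le D_1+\operatorname{diam}_p\Lambda(G).$$
This is bounded by (D). ∎

## 6. Proof of Theorem 1.2

With $c$ from Lemma 2.2 and $D$ from Lemma 5.2, put
$$E=\{\gamma\mid|\gamma|\le c+4D\}.$$
If $\mathcal K$ is empty, any $H_z$ gives the required surface by Lemma 2.2. Otherwise write $\mathcal K=\mathcal K_1\cup\dots\cup\mathcal K_s$. Each $\mathcal K_j$ is the progression defined by a pair $v_j,w_j$, or a single slope $v_j$, in which case we put $w_j=0$. Fix $o_-\in\partial D_-$ and put $o_+=to_-$.

**Lemma 6.1.** *For each of these pairs $(v,w)$ there are a $w$-invariant graph $R=R^0\cup R^1\subset\Pi$, finite modulo $w$, and a $w$-invariant component $U$ of $\mathbb C-R$, with the following properties.*

1. *$R^0$ is connected and $w$-invariant. So is $R^1$ if $w\ne0$, while $R^1=\emptyset$ if $w=0$.*
2. *If $u\in P$ and $R+u$ meets $R$, then $u\in\mathbb Rw$ or $u\in\pm v+\mathbb Zw$.*
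3. *$R$ meets the holes exactly in the points $o_\pm+\mathbb Zw$, and these lie on $R^0$. The set $U\cap\Pi$ is path connected and contains $\partial D_\pm-o_\pm$.*
4. *An edge of $R$ crosses an edge of $R-v$. The crossing has a square neighborhood $Q\subset\operatorname{Int}\Pi$ which meets $R$ in its horizontal midline and $R-v$ in its vertical midline. The top side of $Q$, and the translate by $v$ of its left side, lie in $U$.*

*Proof.* At first ignore the holes, and let $\epsilon>0$ be small.

If $w=0$, take linear coordinates with $P=\mathbb Z^2$ and $v=(1,0)$. Let $R$ be the polygonal arc through $(-\epsilon,-\epsilon)$, $(\epsilon,\epsilon)$, $(1-\epsilon,\epsilon)$, $(1+\epsilon,-\epsilon)$. Let $U$ be its complement. The crossing is at the origin.

If $w\ne0$, take coordinates with $w=(1,0)$ and $v=(0,1)$. Then $P\subset\frac1n\mathbb Z^2$ for some $n$, and we take $\epsilon<1/(10n)$. Let $R^0$ be the line $y=0$ together with the $\mathbb Zw$-translates of the segment from $(0,0)$ to $(2\epsilon,2\epsilon)$. Let $R^1$ be the line $y=1+3\epsilon$ together with the $\mathbb Zw$-translates of the segment from $(0,1+3\epsilon)$ to $(2\epsilon,1+\epsilon)$. Let $U$ be the region between $R^0$ and $R^1$.

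If $R+u$ meets $R$, the second coordinate of $u$ is $0$ or $\pm1$. In the latter case only the short segments can meet, so the first coordinate is an integer. This proves (2). The crossing is at $(3\epsilon/2,3\epsilon/2)$.

In both cases choose two points of $R^0$, adjacent to $U$, which lie on no $R+u$ with $u\notin\mathbb Zw$. When $w\ne0$, points of the short segment with $0<y<\epsilon$ will do. At each point place a tiny disk in $\overline U$ which meets $R+P$ only there. A $P$-equivariant homeomorphism of the plane takes these disks to $D_\pm$ and the two points to $o_\pm$. Apply it to the whole picture. ∎

**Step 1. The graph.** Put $P_j=t^jPt^{-j}$ and $\Pi_j=t^j\Pi$. The kernel $G^0$ of the retraction $G\to\langle t\rangle$ is the free product of the $P_j$, $j\in\mathbb Z$. We now regard $v_j,w_j$ as elements of $P_j$, and write $\gamma_j$ for the copy of $\gamma$ in $P_j$. Let $R_j,U_j,Q_j$ be the images under $t^j$ of the objects which Lemma 6.1 gives for $(v_j,w_j)$. Put
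$$A=\langle w_1\rangle*\dots*\langle w_s\rangle,\qquad X=A(R_1\cup\dots\cup R_s).$$
The union of the $R^0_j$ is connected, because $t^jo_+=t^{j+1}o_-$.

Let $N^G_\gamma\subset G^0$ be the normal closure of $\gamma$ in $G$. We claim that for $\gamma\notin\mathcal K$,
$$A\cap N^G_\gamma=1,\qquad\text{and}\qquad gX\cap X=\emptyset\ \text{ for } g\in AN^G_\gamma-A.\tag{6.1}$$
The first assertion holds because each nonzero $w_j$ has infinite order in $P_j/\langle\gamma_j\rangle$.

For the second, suppose $g\in AN_\gamma^G$ and $gR_i$ meets $R_j$. The tiles $g\Pi_i$ and $\Pi_j$ are adjacent or equal. If they are adjacent, say with $i=j+1$, then $g=uu'$ with $u\in P_j$ and $u'\in P_{j+1}$. Lemma 6.1(3) gives $u\in\langle w_j\rangle$ and $u'\in\langle w_{j+1}\rangle$, so $g\in A$. If they are equal, then $i=j$ and $g\in P_j$. Retracting $G^0$ to $P_j$ shows that $g=k\gamma_j+lw_j$. By Lemma 6.1(2), $k\neq0$ would imply $\gamma\in\mathcal K_j$. So again $g\in A$, and (6.1) follows.

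The same inspection of tiles shows that $X\cap\Pi_j=R_j$ for $1\le j\le s$. Hence $\bigcup_j(U_j\cap\Pi_j)$ misses $X$. It is path connected by Lemma 6.1(3). Choose in it a compact connected set $\Xi$ containing, for every $j$, the top side of $Q_j$, the image under $v_j$ of the left side of $Q_j$, and a pair of points $y_j,w_jy_j$.

We may take the homeomorphisms in Lemma 6.1 piecewise linear, so that $X$ projects to a finite graph in $\Sigma$. The homeomorphism of Lemma 5.1(2) lifts $G$-equivariantly to $\Omega$. Apply the lift to $X$, $\Xi$, the squares and the tiles. All the properties above are preserved, and now $X\subset\mathcal B$.

**Step 2. The pattern.** Apply Lemma 5.2, and put $\mathcal X=\{z\in\mathcal N\mid d(z,X)<\delta/2\}$. Since $X/A$ is compact, $A$ and the $H_z$, $z\in\mathcal X$, form a pattern. Take $\delta$ so small that the curves of this pattern miss $\Xi$, and so that the following hold.

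(a) If $g\in G$ and $gC_z$ meets $C_{z'}$, where $z,z'\in\mathcal X$, then $gX$ meets $X$.

(b) Every path in $Q_j$ from top to bottom meets a curve of the pattern. So does the image under $v_j$ of every path in $Q_j$ from left to right.

Property (a) follows from proper discontinuity of $G$ on $\Omega$. For (b), apply Lemma 5.2(2) to arcs of $R_j$ which cross $Q_j$ and $v_jQ_j$ and extend slightly beyond them.

**Step 3. One slope.** *If $\gamma\notin\mathcal K\cup E$, then $Z\cap N_\gamma=1$ for deep choices.*

Let $\phi:\Gamma\to\pi_1M(\gamma)$ be the quotient map. By Lemma 5.2(3), the axis of a nontrivial $h\in H_z$ misses all the $B'_p$. It therefore projects to a geodesic in the negatively curved universal cover of $M(\gamma)$, along which $\phi(h)$ translates. So $\phi$ is injective on $H_z$. Also $\phi(h)$ has cyclic centralizer, so it is not parabolic in the hyperbolic structure of $M(\gamma)$.

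Suppose $\phi(h)=\phi(h')\ne1$, where $h\in H_z$, $h'\in H_{z'}$ and $z,z'\in\mathcal X$. Axes are unique in negative curvature, so some $n\in N_\gamma$ carries the axis of $h'$ to that of $h$. Apply Lemma 2.2 with $\mathcal Q=G\infty$, taking for $W$ the union of the convex hulls of all the curves indexed by $\mathcal N$. Its hypotheses hold by Lemma 5.2(3), and it gives $n\in N^G_\gamma$.

Since $nC_{z'}$ meets $C_z$, (a) and (6.1) give $n=1$. Thus $h$ and $h'$ have the same axis and act on it in the same way, so $h=h'$. We have shown that
$$\phi(H_z)\cap\phi(H_{z'})=\phi(H_z\cap H_{z'}).\tag{6.2}$$

Each $C_z$ misses some other curve of the pattern. So $\phi(H_z)$ is not a virtual fiber group, and it is quasi-Fuchsian by (A). By (6.2) and (B), the limit curves of the $\phi(H_z)$ are distinct and have no triple points. In particular $\phi$ is injective on $A$.

Thus $\phi$ carries our pattern to a pattern in the lattice $\pi_1M(\gamma)$, with the same edges and edge groups. For deep choices, Proposition 4.2 shows that the composition $\tilde Z\to Z\to\pi_1M(\gamma)$ is injective.

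**Step 4. One residue class.** *Let $\alpha$ be the slope of a nonzero $w_j$. Let $\bar w\ne0$ be a common multiple of all the $w_j$ of slope $\alpha$, and let $\gamma\notin\mathcal K$. For deep choices, $K(Z)$ contains only finitely many of the primitive vectors $\gamma'\in\gamma+\mathbb Z\bar w$.*

Let $A^+$ be generated by $A$ and those $\gamma_j$ for which $w_j$ has slope $\alpha$. Then $A^+$ and the groups indexed by $A^+\mathcal X$ form a pattern. By (a) and (6.1), its curves split into mutually disjoint copies of the original family, one for each coset in $A^+/A$. So choices for the two patterns correspond.

For deep choices the group $Z^+$ of the new pattern is geometrically finite and equals $A^+*_AZ$. Its maximal parabolic subgroups are conjugate into $A^+$. Hence they are the conjugates of the nontrivial free factors $A^+\cap P_j$.

The factors of rank two are $\langle w_j,\gamma_j\rangle=\langle w_j,\gamma'_j\rangle$. Those of rank one have slopes different from $\alpha$. Apply Lemma 2.2 to the convex hull of $\Lambda(Z^+)$, with $\mathcal Q$ the set of rank two points. By (D), its hypotheses hold for all but finitely many $\gamma'$. For these, $Z^+\cap N_{\gamma'}$ is normally generated in $Z^+$ by the $\gamma'_j$ in the rank two factors.

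The retraction $A^+\to A$ which kills these $\gamma'_j$ extends to a retraction $Z^+\to Z$. Hence $Z\cap N_{\gamma'}=1$.

**Step 5. All slopes.** Make a choice satisfying Proposition 4.2, with group $Z_1$. By Corollary 2.3, $K(Z_1)-\mathcal K$ is covered by a finite set and finitely many classes of the kind considered in Step 4. Choose $Z_2\subset Z_1$ deep enough for all these classes. Then $K(Z_2)-\mathcal K$ is finite.

Finally choose $Z\subset Z_2$ satisfying Proposition 4.2 with the set $\Xi$, and satisfying Step 3 for each slope in $K(Z_2)-(\mathcal K\cup E)$. Then
$$K(Z)\subset\mathcal K\cup E .$$

**Step 6. The surface.** We first show that $Z$ is freely indecomposable. Let it act on a tree with trivial edge stabilizers. Each $H'_z$ fixes a unique vertex, and groups whose curves meet fix the same vertex. By Lemma 5.2(2), all the groups along the connected set $\bigcup R^0_j$ fix one vertex $x$.

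Each $w_j$ preserves $R^0_j$, so it fixes $x$. If $w_j\ne0$, the groups along $R^1_j$ have a common fixed vertex. This vertex is also fixed by $w_j$, so it equals $x$. Thus $Z$ fixes $x$.

It follows that $\partial Y(Z)$ is incompressible. It contains no tori, since $Z$ has no rank two cusps. Let $U$ be the component of $\Omega(Z)$ containing $\Xi$. By (C), its stabilizer lies in the group $H\subset Z$ of a component of $\partial Y(Z)$, and $\partial U\subset\Lambda(H)$. This component gives an immersed orientable essential surface $F$ in $M$, with $K(F)\subset\mathcal K\cup E$. If $\mathcal K$ is finite then $A$ is trivial, so $Z$ has no parabolics and $F$ is quasi-Fuchsian.

It remains to prove $\mathcal K_j\subset K(F)$. Since $U$ contains $y_j$ and $w_jy_j$, we have $w_j\in H$. So $[w_j]\in K(F)$ when $w_j\neq0$.

The curves of the pattern lie in $\Lambda(Z)$, and the top side of $Q_j$ lies in $U$. By (b), $\partial U$ meets every path in $Q_j$ from top to bottom. Likewise $v_j^{-1}\partial U$ meets every path in $Q_j$ from left to right. Two closed subsets of a square with these properties intersect. So there is a point $x\in Q_j$ with $x,v_jx\in\partial U$.

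For every $k$, the points $x$ and $w_j^kv_jx$ are then distinct points of $\Lambda(H)$. By Lemma 2.1, the slope $[v_j+kw_j]$ kills $F$. This completes the proof of Theorem 1.2. ∎

## 7. The exceptional slopes

*Proof of Theorem 1.3(1).* The homeomorphisms of Lemma 5.1(2) move points a bounded distance. So we may enlarge $D$ to bound the Euclidean diameters of the images of $\partial D_\pm$ under all their lifts used in Step 1.

Cyclic subgroups of $\Gamma$ are separable [Ha]. Choose a finite index subgroup $\Gamma'$ containing $t$, such that all nonzero vectors of $P'=P\cap\Gamma'$ are longer than $c+4D$. Put $G'=\langle P',t\rangle$. Repeat Section 6 with $\Gamma',P',G'$ and the groups $H_z\cap\Gamma'$, keeping $\Omega$, $\mathcal B$ and the curves of Lemma 5.2. Two changes are needed.

First, Lemma 6.1 now has the extra holes $D_\pm+u$, $u\in P-P'$. There are finitely many modulo $P'$. Place tiny disks for them away from $R+P'$ before applying the $P'$-equivariant homeomorphism. Then $X$ lies in the interior of the connected union of tiles $G'\Pi$. For small $\delta$, so do the curves of the pattern.

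Second, in Step 3 take $\mathcal Q=G'\infty$, and let $W$ be the union of the convex hulls of the curves indexed by $G'\mathcal X$. If $p\notin G\infty$, then $\operatorname{diam}_pW\le D$ as before. If $p=g\infty\in G\infty-G'\infty$, then $G'\Pi$ lies in a single hole of the tile $g\Pi$, and again $\operatorname{diam}_pW\le D$.

The constant $c$ is universal, so the argument applies to every slope in $P'$. ∎

Part (2) of Theorem 1.3 follows from the next result, with $M$ the knot exterior and $\gamma$ the meridian. It shows that $E$ cannot always be taken to be the set of non-hyperbolic slopes.

**Theorem 7.1.** *Every closed orientable hyperbolic 3-manifold $V$ contains a knot with hyperbolic exterior such that every surface in the exterior is compressible in $V$.*

*Proof.* Choose nontrivial generators $g_1,\dots,g_r$ of $\pi_1V$, no two of which are equal or inverse. Start with an unknot in a ball. For each $i$, push a finger around $g_i$ and let it clasp the knot once. The lifts $k_g\subset\mathbb H^3$, $g\in\pi_1V$, of the resulting knot satisfy $\operatorname{lk}(k_g,k_{gg_i})=\pm1$.

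Myers [My] proved that every knot in $V$ is concordant to a knot with hyperbolic exterior. A concordance lifts to disjoint annuli in $\mathbb H^3\times I$, so it preserves these linking numbers. We may therefore assume that the exterior is hyperbolic.

Suppose a surface $F$ in the exterior is essential in $V$. We may assume it is orientable. It lifts to a proper map $\tilde F:\mathbb R^2\to\mathbb H^3$ missing all the $k_g$. Let $\iota(g)$ be the algebraic intersection number of $\tilde F$ with a path from $k_1$ to $k_g$.

Take Seifert surfaces $S_g,S_{g'}$ of two lifts, in general position. The intersection number of $\tilde F$ with the 1-chain $S_g\cap S_{g'}$ is
$$\pm\operatorname{lk}(k_g,k_{g'})\,\bigl(\iota(g')-\iota(g)\bigr).$$
It is also the intersection number of the compact 1-cycles $\tilde F^{-1}(S_g)$ and $\tilde F^{-1}(S_{g'})$ in the plane, which is zero. So $\iota(gg_i)=\iota(g)$, and $\iota$ is constant.

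On the other hand, the cover of $V$ corresponding to $F$ is $S\times\mathbb R$. The knot lifts to it as closed curves of bounded length, and these occur arbitrarily far out in both ends. A path joining lifts far out in opposite ends has intersection number $\pm1$ with $F$. Lifting this path to $\mathbb H^3$ shows that $\iota$ is not constant, a contradiction. ∎
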